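# Sharp Universal Limits for Property Testing in Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the smallest interaction strength $\theta$ at which a property of the graph of a $d$-spin ferromagnet can be tested from $n$ samples. The general lower bound of Neykov and Liu needs a null graph at high temperature and a large packing of edges, each of which turns it into an alternative graph. We remove both the temperature condition and the packing, and we obtain the optimal constant. When $n=o(d^2)$ no construction is needed at all: every non-constant property is untestable for $\theta\le(1-\varepsilon)\sqrt{2\log d/n}$. Neither the constant $2$ nor the range $n=o(d^2)$ can be improved. On graphs of bounded degree, every non-constant property invariant under relabeling requires $\theta\gtrsim\sqrt{\log d/n}$. The main tool is a decoupling theorem: at any temperature, a ferromagnet without isolated vertices has linearly many nearly uncorrelated edges.

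**Keywords:** Ising models, minimax testing, sensitivity, random currents, mean-field approximation.

## 1 Introduction

The Ising model is the basic undirected graphical model for binary data. One often wants to answer a single question about its graph, such as whether it is connected, and one may hope that this takes far fewer samples than estimating the graph. We determine how much can be saved for the easiest possible question.

Let $\mathcal G_d$ be the set of simple graphs on $[d]=\{1,\dots,d\}$. For $G\in\mathcal G_d$ and $\theta>0$, the simple zero-field ferromagnet is
$$
\mathbb P_G(\mathbf X=\mathbf x)\propto\exp\Big(\theta\sum_{uv\in E(G)}x_ux_v\Big),\qquad \mathbf x\in\{\pm1\}^d .
$$
A *property* is a non-constant map $\mathcal P:\mathcal G_d\to\{0,1\}$. It need not be monotone, and it may depend on the vertex labels. Given $n$ independent samples, its minimax risk is
$$
R_n(\mathcal P,\theta)=\inf_\psi\Big[\max_{\mathcal P(G)=0}\mathbb P_G^{\otimes n}(\psi=1)+\max_{\mathcal P(G)=1}\mathbb P_G^{\otimes n}(\psi=0)\Big].
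$$
If $R_n\to1$, no test asymptotically beats a coin toss.

The benchmark is Theorem 2.4 of Neykov and Liu (2019). A set $\mathcal C$ of vertex pairs is a *divider* with *null base* $G_0$ if $\mathcal P(G_0)=0$ and adding any one pair of $\mathcal C$ to $G_0$ makes $\mathcal P$ equal to $1$. They prove that $R_n\to1$ if $|\mathcal C|\to\infty$ and
$$
\theta\le\frac12\sqrt{\frac{\log N}{n}}\ \wedge\ \operatorname{atanh}\Big(\frac{e^{-2}}{\operatorname{maxdeg}(G_0)+1}\Big).\tag{1.1}
$$
Here $N$ is the largest number of pairs of $\mathcal C$ at mutual distance at least $\log\log|\mathcal C|$ in $G_0$. Their supplement allows $\frac12$ and $e^{-2}$ to be any constants below $1$, with an adjusted radius. The pairs in a packing are disjoint, so $N\le|\mathcal C|\wedge d$.

We prove that (1.1) can be replaced by
$$
\theta\le(1-\varepsilon)\sqrt{\frac{2\log(|\mathcal C|\wedge d)}{n}},\tag{1.2}
$$
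with no condition on $G_0$ or on the geometry of $\mathcal C$. Three examples show what is gained.

**Isolation of a vertex.** Every divider for this property is a star, so $N=1$ and (1.1) is void. The threshold is in fact exactly $\sqrt{2\log d/n}$ when $\log d=o(n)$.

**Edge count.** For the property of having at least $d^2/8$ edges, every null base is dense, and (1.1) is confined to $\theta\lesssim1/d$. Condition (1.2) has no such restriction.

**Connectivity and cycles.** Even in its refined form, (1.1) stops at $n\theta^2=\log d$. A companion to (1.2) shows that both properties are untestable up to $n\theta^2=(4-\varepsilon)\log d$.

### 1.1 Summary of Contributions

The first contribution is (1.2), proved in Theorem 2.2. For $n=o(d^2)$, Theorem 2.3 replaces $|\mathcal C|\wedge d$ by $d$ for every property. Together with a matching test, this identifies $\sqrt{2\log d/n}$ as the exact signal strength at which the first property becomes testable, throughout $\log d\ll n\ll d^2$.

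The second concerns restricted classes, such as graphs of bounded degree (Theorem 2.4). At high temperature, every relabeling-invariant property on a bounded-degree class needs the same order of samples as recovery of the whole graph.

The third is the decoupling theorem (Theorem 2.7). It takes over the role of Dobrushin's comparison theorem in the earlier proof, and it holds on every graph at every temperature.

### 1.2 Related Work

Dividers were introduced for Gaussian models by Neykov, Lu and Liu (2019). Cao, Neykov and Liu (2022) obtained matching rates for detecting a subgraph against the empty graph, under a high temperature assumption. Jin, Wang and Lu (2020) studied computational barriers for related problems. Lower bounds for graph recovery go back to Santhanam and Wainwright (2012). We know of no earlier bound for general properties that dispenses with either hypothesis in (1.1).

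The idea that sensitivity forces a logarithmic number of repetitions comes from computation with noisy bits. See Reischuk and Schmeltz (1991), and Gu, Li and Xu (2026) for recent progress. There the noise is independent across bits, whereas the dependence between edges is our main difficulty. The sensitivity of graph properties was first studied by Turán (1984).

The proof of Theorem 2.7 borrows two techniques. One is the two-arm argument of Aizenman, Kesten and Newman (1987), applied to double random currents by Hutchcroft (2023) and in the preprint arXiv:2612.12311. The other is conditioning on a few random spins (Montanari, 2008; Barak, Raghavendra and Steurer, 2011), used for mean-field approximation by Jain, Koehler and Risteski (2019). Lemma B.2 is related to estimates of Koehler (2019) for the ferromagnetic mean-field optimum.

### 1.3 Notation

We identify a graph with its edge set. The graph $G\oplus e$ is obtained by adding the pair $e$ if it is absent and deleting it otherwise. We write $\mathbf A_G$ for the adjacency matrix and $\nu(G)$ for the number of non-isolated vertices. Put
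$$
t=\tanh\theta,\qquad Y_{uv}=X_uX_v,\qquad X_A=\prod_{u\in A}X_u .
$$
The risk with both maxima restricted to a class $\mathcal R\subseteq\mathcal G_d$ is $R_n(\mathcal P,\mathcal R,\theta)$. The objects $d,\theta,\mathcal P,\mathcal R$ may depend on $n$, and $d\to\infty$ as $n\to\infty$. The number $\varepsilon\in(0,1)$ is fixed.

### 1.4 Organization

Section 2 states the lower bounds and Section 3 gives matching tests. Section 4 derives the lower bounds from the decoupling theorem, and Section 5 lists open questions. Appendix A recalls classical facts, labeled (A1)–(A6). Appendix B proves the decoupling theorem.

## 2 Bounds for Ferromagnets

### 2.1 General Results

We allow deletions of edges as well as additions.

**Definition 2.1 (Pivotal Pairs and Sensitivity).** A pair $e$ is *pivotal* at $G$ if $\mathcal P(G\oplus e)\ne\mathcal P(G)$. The *sensitivity* $s(\mathcal P)$ is the largest number of pairs pivotal at a single graph.

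Every divider satisfies $|\mathcal C|\le s(\mathcal P)$, so the next result contains (1.2).

**Theorem 2.2 (Unconditional Signal Strength Lower Bound).** If $s(\mathcal P)\to\infty$ and
$$
n\theta^2\le(2-\varepsilon)\log\big(s(\mathcal P)\wedge d\big),
$$
then $R_n(\mathcal P,\theta)\to1$.

This cannot be proved by a better analysis of the given null base. Suppose $G_0$ consists of two cliques of size $d/2$, the divider consists of the pairs between them, and $\theta d\to\infty$. The variables $Y_e$, $e\in\mathcal C$, then nearly coincide, and any one of them detects the added edge once $nt^2\to\infty$. The proof must therefore find a different base.

In high dimensions the sensitivity drops out.

**Theorem 2.3 (Universal Lower Bound).** If $n=o(d^2)$ and $n\theta^2\le(2-\varepsilon)\log d$, then $R_n(\mathcal P,\theta)\to1$ for every property $\mathcal P$.

These two theorems concern the same risk as (1.1), which allows graphs of any degree. The next two results apply to restricted classes.

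Call $\mathcal R$ *admissible* if it is closed under relabeling, under deleting edges, and under unions of graphs with disjoint sets of non-isolated vertices. Forests, planar graphs, and the class $\mathcal R_\Delta$ of graphs of maximum degree at most $\Delta$ are admissible.

**Theorem 2.4 (Invariant Properties Lower Bound).** Let $\mathcal R$ be admissible, and let $\mathcal P$ be invariant under relabeling and non-constant on $\mathcal R$. If $n\theta^2\le(1-\varepsilon)\log d$, then $R_n(\mathcal P,\mathcal R,\theta)\to1$.

**Proposition 2.5 (Fixed Base Lower Bound).** Let $\mathcal C$ be a divider with null base $G_0$, and put $\chi=\max_u\sum_v\mathbb E_{G_0}X_uX_v$. If $|\mathcal C|/\chi^2\to\infty$ and
$$
n\theta^2\le(2-\varepsilon)\log(|\mathcal C|/\chi^2),
$$
then $R_n(\mathcal P,\mathcal R,\theta)\to1$ for every $\mathcal R$ containing $G_0$ and all $G_0\oplus e$, $e\in\mathcal C$.

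Under the temperature condition in (1.1), $\chi$ is bounded by (A3). So the packing is unnecessary even if one keeps the original base.

We now state the structural result behind the three theorems.

**Definition 2.6 (Decoupled Sets).** A set $F$ of pairs is *$\eta$-decoupled* at $G$ if $\operatorname{Cov}_G(Y_e,Y_f)\le\eta$ for all distinct $e,f\in F$.

**Theorem 2.7 (Decoupling).** There is an absolute constant $c>0$ such that, for all $\theta>0$ and $\eta\in(0,1)$, every graph $G$ has a set of at least $c\eta^{26}\nu(G)$ edges that is $\eta$-decoupled at $G$.

The linear dependence on $\nu(G)$ is what yields the sharp constant. The exponent $26$ is not optimized.

### 2.2 Examples

**Example 2.8 (Isolation of a Vertex).** Let $\mathcal P(G)=1$ if vertex $1$ has a neighbor. The $d-1$ pairs containing $1$ form a divider with empty base. By Theorem 2.2, $R_n\to1$ when $n\theta^2\le(2-\varepsilon)\log d$.

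**Example 2.9 (Edge Count).** Let $\mathcal P(G)=1$ if $G$ has at least $d^2/8$ edges. At a graph that is one edge short, all non-edges are pivotal. Again $R_n\to1$ when $n\theta^2\le(2-\varepsilon)\log d$.

**Example 2.10 (Connectivity and Cycle Presence).** For connectivity, let $G_0$ consist of two paths of nearly equal size covering $[d]$, and let $\mathcal C$ be all pairs between them. For cycle presence, let $G_0$ be a spanning path and $\mathcal C$ all its non-edges. In both cases $|\mathcal C|\asymp d^2$ and $\chi\le(1+t)/(1-t)=e^{2\theta}$. If $n\theta^2\le(4-\varepsilon)\log d$, then $\chi=d^{o(1)}$. Proposition 2.5 shows that the risk tends to $1$, already on $\mathcal R_3$.

## 3 Correlation Screening for Ferromagnets

Thresholding the empirical correlations $\widehat{\mathbb E}Y_{uv}$ shows that the lower bounds are tight. Part (iii) below is standard (Bento and Montanari, 2009; Neykov and Liu, 2019).

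**Proposition 3.1 (Matching Tests).**

(i) For the property of Example 2.8, $R_n\to0$ if $t\ge(1+\varepsilon)\sqrt{2\log d/n}$.

(ii) For every property with $s(\mathcal P)\to\infty$, $R_n\to0$ if $17\sqrt{\log s(\mathcal P)/n}\le t\le1/(3d)$.

(iii) For every property, $R_n(\mathcal P,\mathcal R_\Delta,\theta)\to0$ if $9\sqrt{\log d/n}\le t\le1/(3\Delta)$.

*Proof.* (i) Reject if $\max_{v\ne1}\widehat{\mathbb E}Y_{1v}\ge(1+\varepsilon/2)\sqrt{2\log d/n}$. Under the null all these correlations have mean $0$. Under the alternative one has mean at least $t$, by (A1). Hoeffding's inequality bounds the two errors by $d^{-\varepsilon}$ and $d^{-\varepsilon^2/4}$.

For the other parts, suppose $t\operatorname{maxdeg}(G)\le1/3$. Edges have correlation at least $t$, and by (A3) non-edges have correlation at most $t/2$. Thresholding at $3t/4$ thus misclassifies a given pair with probability at most $e^{-nt^2/32}$. A union bound gives (iii).

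For (ii), view $\mathcal P$ as a Boolean function. Its degree is at most $s(\mathcal P)^2$ (Huang, 2019). A Boolean function of degree $k$ has a decision tree of depth at most $2k^4$ (Nisan and Smolensky; see Buhrman and de Wolf, 2002). Run such a tree on the estimated graph. An error requires a misclassified pair on the path that the tree follows for the true graph. This has probability at most $2s(\mathcal P)^8e^{-nt^2/32}\le2/s(\mathcal P)$. ∎

When $\log d=o(n)$, part (i) shows that the constant $2$ in Theorems 2.2 and 2.3 is optimal. Part (ii) shows that Theorem 2.2 has the right order for every property of unbounded sensitivity once $n\gg d^2\log d$. Part (iii) does the same for Theorem 2.4 on $\mathcal R_\Delta$ when $n\gg\Delta^2\log d$.

**Remark 3.2.** The condition $n=o(d^2)$ in Theorem 2.3 is necessary. Suppose $n\ge\kappa d^2$ for a fixed $\kappa>0$, and take $t=\frac13\sqrt{\kappa/n}$. Then $td\le1/3$ and $n\theta^2$ is bounded. Test whether vertices $1$ and $2$ are adjacent by thresholding at $3t/4$. By the central limit theorem the risk is at most $2\,\mathbb P(N(0,1)>\sqrt\kappa/12)+o(1)$, which stays below $1$.

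## 4 Proofs from Section 2

We split into cases by passing to subsequences, and take $n$ large when needed. Two observations are used repeatedly.

*Greedy selection.* If each element of a set $F$ conflicts with at most $k$ others, under a symmetric relation, then $F$ has a conflict-free subset of size at least $|F|/(k+1)$.

*Persistence.* If $e$ is pivotal at $G$, and $f$ is pivotal at neither $G$ nor $G\oplus e$, then $f\ne e$ and $e$ is pivotal at $G\oplus f$.

### 4.1 Two Obstructions to Testing

**Lemma 4.1 (Many Pivotal Pairs).** Suppose $M\to\infty$ and $n\theta^2\le(2-\varepsilon)\log M$. Then
$$
\eta:=e^{-10\theta}(\log M)^{-3}=M^{-o(1)}.\tag{4.1}
$$
Let $F$ be $\eta$-decoupled at $G$, with $|F|\ge M^{1-o(1)}$. Suppose every element of $F$ is pivotal at a graph $G'$ that differs from $G$ in at most one pair. Then the risk tends to $1$ on any class containing $G'$ and all $G'\oplus f$, $f\in F$.

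*Proof.* Equation (4.1) follows from $\theta\le\sqrt{2\log M}$.

We first transfer the decoupling to $G'$. Since $\mathbb P_{G'}\le e^{2\theta}\mathbb P_G$, we have $\operatorname{Var}_{G'}\le e^{2\theta}\operatorname{Var}_G$. Put $\zeta=e^\theta\sqrt{2\eta}$. If distinct $f_1,\dots,f_k\in F$ satisfy $\operatorname{Cov}_{G'}(Y_f,Y_{f_i})>\zeta$ for some $f$, then Cauchy–Schwarz gives
$$
\zeta^2k^2\le\operatorname{Var}_{G'}\Big(\sum_iY_{f_i}\Big)\le e^{2\theta}(k+\eta k^2).
$$
Hence $k\le1/\eta$. Greedy selection yields $F'\subseteq F$ that is $\zeta$-decoupled at $G'$, with $|F'|\ge\eta|F|/2\ge M^{1-o(1)}$.

We now truncate, in the standard way (Ingster and Suslina, 2003), the second moment computation of Neykov and Liu. For $f\in F'$ let $\sigma_f=1$ if $f\notin G'$ and $\sigma_f=-1$ otherwise. Put $\Lambda_f(r)=\log\mathbb E_{G'}e^{rY_f}$. The one-sample likelihood ratio of $G'\oplus f$ to $G'$ is
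$$
\ell_f=e^{\sigma_f\theta Y_f-\Lambda_f(\sigma_f\theta)}=\frac{1+\sigma_ftY_f}{1+\sigma_ft\,\mathbb E_{G'}Y_f}.
$$
Under $\mathbb P_{G'\oplus f}$, the variable $\log\ell_f$ has variance at most $\theta^2$ and mean
$$
\mathrm{KL}(\mathbb P_{G'\oplus f}\,\|\,\mathbb P_{G'})=\int_0^{\sigma_f\theta}r\Lambda_f''(r)\,dr\le\theta^2/2.\tag{4.2}
$$
For distinct $f,g\in F'$, using $t/(1-t)\le\theta e^{2\theta}$ and the nonnegativity of covariances,
$$
\mathbb E_{G'}\ell_f\ell_g\le1+\frac{t^2\zeta}{(1-t)^2}\le1+\theta^2e^{4\theta}\zeta .
$$

Let $L_f$ be the $n$-sample likelihood ratio. Put $\xi=n\theta^2$, $\alpha=\frac\varepsilon4\log M$, and
$$
\widetilde L=\frac1{|F'|}\sum_{f\in F'}L_f\,\mathbf 1\{\log L_f\le\xi/2+\alpha\}.
$$
With expectations under $\mathbb P_{G'}^{\otimes n}$, Chebyshev's inequality and the bounds above give
$$
\mathbb E\widetilde L\ge1-\xi/\alpha^2\to1,\qquad
\mathbb E\widetilde L^2\le\frac{e^{\xi/2+\alpha}}{|F'|}+\exp(\xi e^{4\theta}\zeta)\to1 .
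$$
Here we used $e^{\xi/2+\alpha}\le M^{1-\varepsilon/4}$ and $\xi e^{4\theta}\zeta\le3(\log M)^{-1/2}$.

The total variation distance between $\mathbb P_{G'}^{\otimes n}$ and the uniform mixture of the $\mathbb P_{G'\oplus f}^{\otimes n}$ is at most $\mathbb E(1-\widetilde L)_+\le[\mathbb E(1-\widetilde L)^2]^{1/2}\to0$. The risk is at least one minus this distance. ∎

**Lemma 4.2 (One Frozen Pair).** If $ab\notin G$ is pivotal at $G$ and $q=\mathbb P_G(X_a\ne X_b)$, then $R_n(\mathcal P,\theta)\ge1-\sqrt{n\theta^2q}$.

*Proof.* Tilting by $e^{rY_{ab}}$ with $r\ge0$ lowers the probability that $Y_{ab}=-1$. So $\Lambda''\le4q$ in (4.2), and the divergence is at most $2q\theta^2$. Apply Pinsker's inequality. ∎

### 4.2 Finding a Hard Base

Unless $\theta$ is very small, every property meets one of the two obstructions.

**Proposition 4.3.** If $\theta d\ge(\log d)^5$ and $n\theta^2\le(2-\varepsilon)\log d$, then $R_n(\mathcal P,\theta)\to1$ for every property.

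*Proof.* Let $M=\lceil d^{1-\varepsilon/4}\rceil$, so that $n\theta^2\le(2-\varepsilon/2)\log M$. Define $\eta=d^{-o(1)}$ by (4.1).

By Lemma 4.1 we may assume the following: whenever $F$ is $\eta$-decoupled at $G$, and $G'$ differs from $G$ in at most one pair, fewer than $M$ elements of $F$ are pivotal at $G'$. Persistence then gives a rule for moving between graphs.

> **(Move)** If $e$ is pivotal at $G$, and $F$ is $\eta$-decoupled at $G$ with $|F|\ge2M$, then $e$ is pivotal at $G\oplus f$ for some $f\in F\setminus\{e\}$.

Since $\mathcal P$ is non-constant, some pair $e=ab$ is pivotal at some graph. Take such a graph $G$ with the fewest edges. Then $e\notin G$. By Theorem 2.7 and (Move), minimality forces $c\eta^{26}\nu(G)<2M$. Thus all but $o(d)$ vertices of $G$ are isolated.

By (A1), $\operatorname{Cov}(Y_{zw},Y_{zw'})\le\mathbb EX_wX_{w'}$. So (Move) has the following special case.

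> **(Join)** If a vertex $z$ has $2M$ non-neighbors with pairwise correlations at most $\eta$, then $z$ can be joined to one of them so that $e$ remains a pivotal non-edge.

We will use (Join) to reach a graph in which $\mathbb P(X_a\ne X_b)\le1/d$. Lemma 4.2 then completes the proof. By (A1), it suffices to verify this inequality on a subgraph.

**Case I: $\theta\le\eta/2$.** Let $h=\lfloor\eta/\theta\rfloor$. Then $h\ge2$, $h\ge\eta/(2\theta)$ and $h\le\eta d=o(d)$. Choose a set $H$ of $h$ vertices containing $a$ and $b$. Let $W$ be the set of isolated vertices outside $H$.

We add edges only between $H$ and $W$. Vertices of $W$ keep degree at most $h$, so by (A4) their pairwise correlations stay at most $\theta h\le\eta$. Apply (Join) until every vertex of $H$ has fewer than $2M$ non-neighbors in $W$. Any two vertices of $H$ now have at least $d/2$ common neighbors in $W$.

Consider the model on this bipartite graph and sum out $W$. A configuration $\mathbf x\in\{\pm1\}^H$ has weight proportional to $\prod_{w\in W}\cosh(\theta S_w)$, where $S_w=\sum_{z\sim w}x_z$. The function $y\mapsto\log\cosh\sqrt y$ has derivative at least $1/4$ on $(0,1]$. Hence, if $w$ has $k_w^+$ neighbors of spin $+1$ and $k_w^-$ of spin $-1$,
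$$
\log\cosh(\theta\deg w)-\log\cosh(\theta S_w)\ge\theta^2k_w^+k_w^- .
$$
Suppose the less frequent sign in $\mathbf x$ occurs $j\le h/2$ times. Counting common neighbors gives
$$
\sum_wk_w^+k_w^-\ge j(h-j)d/2\ge jhd/4 .
$$
So the weight of $\mathbf x$, relative to a constant configuration, is at most $e^{-j\eta\theta d/8}$. In this case $\theta\to0$, so $\eta\theta d\ge\frac12(\log d)^2$. Therefore
$$
\mathbb P(X_a\ne X_b)\le\sum_{j\ge1}d^je^{-j(\log d)^2/16}\le1/d .
$$

**Case II: $\theta>\eta/2$.** Now $t\ge\eta/4$. Let $L$ be the least positive integer with $t^{2L}\le\eta$. Since $1/\log(1/t)\le1/(1-t)\le e^{2\theta}$, we have
$$
L=d^{o(1)},\qquad t^{L+1}\ge t^2\sqrt\eta=d^{-o(1)}.
$$

Let $k=\lfloor d/(2L)\rfloor$. Grow $k$ paths of length $L$ out of $a$, each time joining the current endpoint to an isolated vertex other than $a,b$. This is allowed by (Join), because isolated vertices are uncorrelated and at least $d/4$ of them always remain.

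Next join $b$ to the far ends of these paths. The paths whose ends have not yet been joined consist of bridges. By (A5), two such ends have correlation $t^{2L}\le\eta$. So (Join) applies until fewer than $2M\le k/2$ ends remain.

Now $a$ and $b$ are linked by at least $k/2$ internally disjoint paths of length $L+1$. On the union of these paths the odds of $X_a\ne X_b$ factor over the paths, giving
$$
\mathbb P(X_a\ne X_b)\le\Big(\frac{1-t^{L+1}}{1+t^{L+1}}\Big)^{k/2}\le e^{-kt^{L+1}}\le1/d.\qquad∎
$$

For smaller $\theta$ we use a combinatorial fact.

**Lemma 4.4 (Sparse or Mostly Pivotal).** For each integer $1\le K\le s(\mathcal P)$ there is a graph $G$ with at least $K$ pivotal pairs such that either $|E(G)|\le2K(K+1)$, or fewer than $2K$ edges of $G$ are not pivotal at $G$.

*Proof.* Let $S$ be a minimal set of pairs such that some $G\subseteq S$ has at least $K$ pivotal pairs in $S$. Every $G\subsetneq S$ has at most $K$ pivotal pairs in $S$, since otherwise an element of $S\setminus G$ could be dropped from $S$. Let $k$ be the number of elements of $S$ that are pivotal at $S$, and put $l=|S|-k$.

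Suppose $k>2K$. If $e\in S$ is pivotal at $S$ and $f\in S$ is not, then $\mathcal P(S\oplus e)\ne\mathcal P(S\oplus f)$. So $f$ is pivotal at $S\oplus e$, or $e$ is pivotal at $S\oplus f$. Counting gives $kl\le K(k+l)$, whence $l<2K$. Take $G=S$.

Suppose $k\le2K$. Then every subgraph of $S$ has at most $2K$ pivotal pairs in $S$. Take $G\subseteq S$ with pivotal pairs $e_1,\dots,e_K\in S$. If $|S|>2K(K+1)$, some $f\in S$ is pivotal at none of $G,G\oplus e_1,\dots,G\oplus e_K$. By persistence, all the $e_i$ lie in $S\setminus\{f\}$ and are pivotal at $G\setminus\{f\}$. This contradicts minimality, so $|E(G)|\le|S|\le2K(K+1)$. ∎

### 4.3 Proofs of the Lower Bounds

**Proof of Theorem 2.2.** By Proposition 4.3 we may assume $\theta d<(\log d)^5$. Let $M=\lceil(s(\mathcal P)\wedge d)^{1-\varepsilon/4}\rceil$, so that $n\theta^2\le(2-\varepsilon/2)\log M$. Define $\eta$ by (4.1), and take $G$ from Lemma 4.4 with $K=M$. By Lemma 4.1 it suffices to find $M$ pivotal pairs that are $\eta$-decoupled at $G$.

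If fewer than $2M$ edges of $G$ are non-pivotal and $c\eta^{26}\nu(G)\ge3M$, Theorem 2.7 supplies them.

In all other cases $|E(G)|\le M^{2+o(1)}$, so
$$
\lambda:=t\|\mathbf A_G\|_2\le\theta\sqrt{2|E(G)|}\le d^{-\varepsilon/4+o(1)}.
$$
By (A3), distinct spins have correlation at most $2\lambda$. By (A2), any two distinct pairs have covariance at most $4\lambda\le\eta$. So any $M$ pivotal pairs will do. ∎

**Proof of Theorem 2.3.** If $s(\mathcal P)\ge d/8$, apply Theorem 2.2 with $\varepsilon/2$ in place of $\varepsilon$.

Otherwise, take a graph $G$ with the most edges among those having a pivotal non-edge $e=ab$. By persistence, every non-edge of $G$ is pivotal at $G$ or at $G\oplus e$. So $G$ has fewer than $d/4$ non-edges. From each non-edge other than $e$, discard an endpoint outside $\{a,b\}$. This leaves a clique $Q\subseteq[d]\setminus\{a,b\}$ of size $k\ge d/2$, fully joined to both $a$ and $b$.

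We claim that $q=\mathbb P_G(X_a\ne X_b)\le3e^{-\theta k/8}$. This is trivial if $\theta k<4$. Otherwise, by (A1), we may work on the subgraph induced by $Q\cup\{a,b\}$. Put $S=\sum_{u\in Q}X_u$. A configuration on $Q$ has weight proportional to $e^{\theta S^2/2}\cosh^2(\theta S)$, so
$$
\mathbb P(|S|\le k/2)\le2^ke^{-3\theta k^2/8}\le e^{-\theta k/8}.
$$
Also $\mathbb P(X_a\ne X_b\mid S)=1/(2\cosh^2(\theta S))\le2e^{-2\theta|S|}$. The claim follows, and
$$
n\theta^2q\le\frac{3n}{d^2}\sup_{y>0}y^2e^{-y/16}\to0 .
$$
Lemma 4.2 finishes the proof. ∎

**Proof of Theorem 2.4.** We apply Lemma 4.1 with $M=\sqrt d$. Let $H\in\mathcal R$ have the fewest edges subject to $\mathcal P(H)\ne\mathcal P(\varnothing)$. Every edge of $H$ is pivotal at $H$. If $\nu(H)\ge\sqrt d$, Theorem 2.7 gives the required set.

Otherwise, fix $k=\lfloor\sqrt d\rfloor$ disjoint blocks of $\nu(H)$ vertices, and let $H^*$ carry a copy of $H$ on each. Then $\mathcal P(H^*)$ differs from $\mathcal P(\varnothing)$ or from $\mathcal P(H)$. Accordingly, start from the empty graph or from one copy of $H$, and fill the $k'\ge k-1$ empty blocks. Add the first edge of $H$ to each of these blocks in turn, then the second edge, and so on.

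At some step $\mathcal P$ changes. Say this happens when the current edge is added to the $j$th block. By invariance, its $k'-j+1$ absent copies are pivotal just before this step, and its $j$ added copies are pivotal just after. One of these two sets has size at least $k/2$. It is $0$-decoupled, since different blocks are independent. All graphs involved are subgraphs of $H^*$, so they lie in $\mathcal R$. ∎

**Proof of Proposition 2.5.** Put $M=|\mathcal C|/\chi^2$ and define $\eta$ by (4.1). Summing (A2) over all pairs $f$ gives $\sum_f\operatorname{Cov}_{G_0}(Y_e,Y_f)\le\chi^2$ for each $e$. Greedy selection gives an $\eta$-decoupled subset of $\mathcal C$ of size at least $\eta M/2$. Apply Lemma 4.1. ∎

## 5 Discussion

For $\log d\ll n\ll d^2$, no question about the graph of a simple ferromagnet can be answered below $\theta=\sqrt{2\log d/n}$, and at least one can be answered above it. The lower bounds carry over to any model class that contains these ferromagnets, including classes with negative interactions.

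Three questions remain open. We do not know whether $s(\mathcal P)\wedge d$ in Theorem 2.2 can always be replaced by $s(\mathcal P)$, which would gain at most a factor $2$ in $n\theta^2$. We do not claim that the constant in Theorem 2.4 is optimal. Finally, our bounds remain valid when $\log d\gtrsim n$, but we have no matching test in that regime.

## Appendix A: Auxiliary Results

The following hold for every graph $G$ and every $\theta>0$.

**(A1) Griffiths' inequalities** (Kelly and Sherman, 1968). We have $\mathbb E_GX_A\ge0$ and $\operatorname{Cov}_G(X_A,X_B)\ge0$. Hence adding edges cannot decrease $\mathbb E_GX_A$.

**(A2) Lebowitz's inequality** (Lebowitz, 1974).
$$
\operatorname{Cov}_G(Y_{ab},Y_{uv})\le\mathbb E_G[X_aX_u]\,\mathbb E_G[X_bX_v]+\mathbb E_G[X_aX_v]\,\mathbb E_G[X_bX_u].
$$
When the two pairs meet, this follows from (A1).

**(A3) Walk bound** (Fisher, 1967). For $u\ne v$, $\mathbb E_GX_uX_v\le\sum_{l\ge1}t^l(\mathbf A_G^l)_{uv}$.

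**(A4) Low degree.** If $u\in A$, then $\mathbb E_GX_A\le\theta\deg u$. Indeed, the conditional mean of $X_u$ given the other spins is $\tanh(\theta\sum_{w\sim u}X_w)$.

**(A5) Bridges.** The variables $Y_f$ indexed by the bridges of $G$ are independent with mean $t$. Indeed, flipping all spins on one side of a bridge $f$ changes $Y_f$ and no other edge variable.

**(A6) Random currents** (Griffiths, Hurst and Sherman, 1970; Aizenman, 1982). A *current* is a map $\mathbf n:E(G)\to\{0,1,\dots\}$, with weight $w(\mathbf n)=\prod_f\theta^{\mathbf n_f}/\mathbf n_f!$. Let $\partial\mathbf n$ be the set of vertices at which the incident values have odd sum, and put $Z=\sum_{\partial\mathbf n=\varnothing}w(\mathbf n)$. Define a measure on pairs of currents by
$$
\mathbf P^A[\mathcal E]=Z^{-2}\sum_{\partial\mathbf n_1=A,\ \partial\mathbf n_2=\varnothing}w(\mathbf n_1)w(\mathbf n_2)\mathbf 1_{\mathcal E}.
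$$
Its total mass is $\mathbb E_GX_A\le1$. Call an edge *open* if $\mathbf n_1+\mathbf n_2$ is positive on it. Write $y\leftrightarrow z$ if an open path, possibly of length zero, joins $y$ to $z$. The switching lemma states that
$$
\mathbf P^A[y\leftrightarrow z]=\mathbb E_G[X_AX_yX_z]\;\mathbb E_G[X_yX_z].
$$

## Appendix B: Decoupling in Ferromagnets

The first lemma settles Theorem 2.7 unless $\theta$ is smaller than a power of $\eta$. For smaller $\theta$ we use mean-field approximation, whose stability is the subject of the second lemma.

**Lemma B.1 (Summability of Edge Covariances).** For every graph $G$ and all $a\ne b$,
$$
\sum_{f\in E(G)}\operatorname{Cov}_G(Y_{ab},Y_f)^8\le\frac{16}{\sinh^2\theta}.
$$

*Proof.* Fix $f=uv$. Put $A=\{a\}\triangle\{u\}$, $B=\{b\}\triangle\{v\}$, and
$$
D_{uv}=\{a\leftrightarrow u,\ b\leftrightarrow v,\ a\not\leftrightarrow b\}.
$$
Under $\mathbf P^{A\triangle B}$, each open cluster contains an even number of the points $a,b,u,v$, counted with multiplicity. So (A6) gives
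$$
\operatorname{Cov}_G(Y_{ab},Y_f)=\mathbf P^{A\triangle B}[a\not\leftrightarrow b]=\mathbf P^{A\triangle B}[D_{uv}]+\mathbf P^{A\triangle B}[D_{vu}].\tag{B.1}
$$

We remove the sources one cluster at a time. Let $C_a$ be the vertex set of the cluster of $a$. For a set $S$ containing $a,u$ and avoiding $b,v$, let $g(S)$ be the correlation of $X_b$ and $X_v$ in the model on the subgraph induced by $S^c$.

On $\{C_a=S\}$ both currents vanish between $S$ and $S^c$, so the sums over $S$ and $S^c$ factor. Applying (A6) on $S^c$ gives, for $A'\in\{\varnothing,A\}$,
$$
\mathbf P^{A'\triangle B}[D_{uv}]=\sum_S\mathbf P^{A'}[C_a=S]\,g(S),\qquad
\mathbf P^{A'}[D_{uv}]=\sum_S\mathbf P^{A'}[C_a=S]\,g(S)^2 .
$$
Since $\mathbf P^{A'}$ has mass at most $1$, Cauchy–Schwarz yields $\mathbf P^{A'\triangle B}[D_{uv}]^2\le\mathbf P^{A'}[D_{uv}]$. Use this with $A'=A$. Then use it with $A'=\varnothing$ and the roles of $(a,u)$ and $(b,v)$ exchanged. We obtain
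$$
\mathbf P^{A\triangle B}[D_{uv}]^4\le\mathbf P^A[D_{uv}]^2\le\mathbf P^\varnothing[D_{uv}].
$$
The same argument applies to the disjoint event $D_{vu}$. Writing $\pi_f=\mathbf P^\varnothing[D_{uv}\cup D_{vu}]$, (B.1) gives
$$
\operatorname{Cov}_G(Y_{ab},Y_f)\le2^{3/4}\pi_f^{1/4}.\tag{B.2}
$$

The event $D_{uv}\cup D_{vu}$ says that $a\not\leftrightarrow b$, that $f$ is closed, and that opening $f$ would connect $a$ to $b$. Under the probability measure $\mathbf P^\varnothing$, condition on the parities of both currents on all edges. Let $\tilde\pi_f$ be the conditional probability of this event.

Edges with an odd parity are open and have $\tilde\pi_f=0$. The other edges are open independently, with probability $1-\cosh^{-2}\theta=t^2$. For such an edge, the conditional covariance of $\mathbf 1\{a\leftrightarrow b\}$ and $\mathbf 1\{f\text{ open}\}$ equals $t^2\tilde\pi_f$. Bessel's inequality gives
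$$
\sum_f\frac{t^4\tilde\pi_f^2}{t^2(1-t^2)}\le\frac14 .
$$
By Jensen's inequality, $\sum_f\pi_f^2\le1/(4\sinh^2\theta)$. Combine this with (B.2). ∎

For a graph with $m$ edges and a vector $y$ with entries in $[-1,1]$, define
$$
\Phi(y)=\theta\sum_{uv\in E}y_uy_v-\sum_uI(y_u),\qquad I(r)=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)},\qquad\Phi^*=\max\Phi .
$$
A sign with mean $r$ has entropy $\log2-I(r)$. In particular $0\le I\le\log2$.

**Lemma B.2 (Mean-Field Stability).** Let $\gamma=2\Phi^*-\Phi(y)-\Phi(y')$. For every $\rho\in(0,1]$,
$$
\sum_{uv\in E}|y_uy_v-y'_uy'_v|\le2\rho m+\frac{35\gamma}{\theta\rho^4}.
$$

*Proof.* Put $r_u=\sqrt{(y_u^2+y_u'^2)/2}$. By Cauchy–Schwarz, $2r_ur_v\ge y_uy_v+y_u'y_v'$. Every term of $I(r)$ is convex in $r^2$. Keeping only the term $j=2$ gives
$$
\gamma\ge2\Phi(r)-\Phi(y)-\Phi(y')\ge\frac1{24}\sum_u(y_u^2-y_u'^2)^2 .
$$
So the set $B=\{u:\big||y_u|-|y_u'|\big|>\rho\}$ has size at most $24\gamma/\rho^4$.

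Let $\bar y_u=1$ on $B$ and $\bar y_u=|y_u|$ elsewhere, and define $\bar y'$ likewise. Since $\bar y_u\bar y_v\ge y_uy_v$,
$$
\Phi^*\ge\Phi(\bar y)\ge\Phi(y)+\theta\sum_{uv\in E}|\bar y_u\bar y_v-y_uy_v|-|B|\log2 .
$$
The same holds for $y'$. The two edge sums therefore total at most $(\gamma+2|B|\log2)/\theta\le35\gamma/(\theta\rho^4)$. Finally, $|\bar y_u\bar y_v-\bar y_u'\bar y_v'|\le2\rho$ for every edge, and the triangle inequality completes the proof. ∎

**Proof of Theorem 2.7.** Discard the isolated vertices. Then $G$ has $\nu$ vertices and $m\ge\nu/2$ edges. Set
$$
\rho=\eta/1000,\qquad p=\rho^5,\qquad\theta_0=p^3\eta^2/16 .
$$

**Case I: $\theta m\le\eta\nu/4$.** At least $\nu/2$ vertices have degree at most $\eta/\theta$. Choose an edge $e_u$ at each such vertex $u$. This gives at least $\nu/4$ distinct edges. If $e_u\ne e_v$, then $u\notin e_v$ or $v\notin e_u$. By (A1) and (A4),
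$$
\operatorname{Cov}(Y_{e_u},Y_{e_v})\le\mathbb EY_{e_u}Y_{e_v}\le\eta .
$$

**Case II: $\theta m>\eta\nu/4$ and $\theta\ge\theta_0$.** By Lemma B.1, each edge has covariance above $\eta$ with at most $16/(\theta^2\eta^8)$ edges. Note that $(\theta\wedge1)m\ge\eta\nu/4$. Greedy selection gives an $\eta$-decoupled set of size at least
$$
(\theta\wedge1)^2\eta^8m/17\ge\theta_0\eta^9\nu/68 ,
$$
which is an absolute constant times $\eta^{26}\nu$.

**Case III: $\theta m>\eta\nu/4$ and $\theta<\theta_0$.** We reveal a few spins so that conditional covariances become small. We then show that this barely moves the conditional mean of most edges.

*Step 1: revealing spins.* Let $k=\lceil p\theta m\rceil$. Draw independent uniform edges $f_1,\dots,f_k$ and a uniform $J\in\{0,\dots,k-1\}$, independently of each other and of $\mathbf X$. Let $\mathcal F_j$ be generated by $f_1,\dots,f_j$ and the spins at their endpoints. Let $\mathcal F$ record $J$ and this information for $j=J$.

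Let $\phi$ be a function of $\mathbf X$, and for each edge $f$ let $\psi_f$ be a function of its two spins, all bounded by $1$ in absolute value. The martingale $Z_j=\mathbb E[\phi\mid\mathcal F_j]$ satisfies, by Cauchy–Schwarz,
$$
\mathbb E[(Z_{j+1}-Z_j)^2\mid\mathcal F_j]\ge\frac1m\sum_{f\in E}\operatorname{Cov}(\phi,\psi_f\mid\mathcal F_j)^2 .
$$
Its squared increments have total expectation at most $1$. Hence
$$
\sum_{f\in E}\mathbb E\big[\operatorname{Cov}(\phi,\psi_f\mid\mathcal F)^2\big]\le\frac mk\le\frac1{p\theta}.\tag{B.3}
$$
Take $\phi=X_u$, and let $\psi_f$ be the spin at each endpoint of $f$ in turn. This gives
$$
\sum_v\deg(v)\,\mathbb E\big[\operatorname{Cov}(X_u,X_v\mid\mathcal F)^2\big]\le\frac2{p\theta}\qquad\text{for every }u .
$$
Since $\sum_u\sum_{v\sim u}1/\deg(v)=\nu$, Cauchy–Schwarz over ordered adjacent pairs yields
$$
\Gamma:=\sum_{uv\in E}\mathbb E\,|\operatorname{Cov}(X_u,X_v\mid\mathcal F)|\le\frac{\nu}{\sqrt{p\theta}}\le\frac{4m}{\eta}\sqrt{\frac\theta p}\le pm.\tag{B.4}
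$$

*Step 2: the conditional means nearly maximize $\Phi$.* Put $\mu_u=\mathbb E[X_u\mid\mathcal F]$, and write $\operatorname{Ent}$ for Shannon entropy. The Gibbs variational principle, comparing $\mathbb P_G$ with product measures, gives
$$
\Phi^*\le\theta\sum_{e\in E}\mathbb EY_e+\operatorname{Ent}(\mathbf X)-\nu\log2 .
$$
At most $2(k-1)\le2p\theta m$ spins are revealed, at locations independent of $\mathbf X$. By subadditivity of conditional entropy,
$$
\operatorname{Ent}(\mathbf X)\le2p\theta m+\sum_u\big(\log2-\mathbb EI(\mu_u)\big).
$$
Also $\sum_e\mathbb EY_e\le\sum_{uv\in E}\mathbb E\mu_u\mu_v+\Gamma$. With (B.4), we conclude that
$$
\mathbb E[\Phi^*-\Phi(\mu)]\le3p\theta m.\tag{B.5}
$$

*Step 3: most edge means are nearly deterministic.* Put $U_e=\mathbb E[Y_e\mid\mathcal F]$, so that $\sum_{uv\in E}\mathbb E|U_{uv}-\mu_u\mu_v|=\Gamma$. Let $(\mu',U')$ be an independent copy of $(\mu,U)$. Then
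$$
\operatorname{Var}U_e=\tfrac12\mathbb E(U_e-U_e')^2\le\mathbb E|U_e-U_e'| .
$$
Apply Lemma B.2 to $\mu$ and $\mu'$, and use (B.4) and (B.5):
$$
\sum_{e\in E}\operatorname{Var}U_e\le2\Gamma+2\rho m+\frac{210\,pm}{\rho^4}\le214\rho m\le\frac{\eta m}4 .
$$
So the set $E'=\{e\in E:\operatorname{Var}U_e\le\eta/2\}$ has at least $m/2$ elements.

*Step 4: selection.* For $e,f\in E'$, the law of total covariance gives
$$
\operatorname{Cov}(Y_e,Y_f)\le\eta/2+\mathbb E\operatorname{Cov}(Y_e,Y_f\mid\mathcal F).
$$
By (B.3) with $\phi=Y_e$ and $\psi_f=Y_f$, the last term exceeds $\eta/2$ for at most $4/(p\theta\eta^2)$ edges $f$. Greedy selection in $E'$ gives an $\eta$-decoupled set of size at least
$$
p\theta\eta^2m/10\ge p\eta^3\nu/40 .
$$
This is an absolute constant times $\eta^8\nu$, which completes the proof. ∎
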